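# Tight Expression Complexity Bounds for Primitive Positive Formula Comparison over Infinite Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a fixed finite structure of finite signature, equivalence and containment of primitive positive formulas are in P, coNP-complete, or $\Pi_2^p$-complete. We remove the assumption that the signature is finite. The two hard cases persist, but the tractable case splits into an infinite hierarchy. To each finite algebra in a congruence modular variety we attach an integer $\delta\ge0$, and we solve both problems over all of its compatible relations in time $N^{O(\log^\delta N)}$. Under the exponential time hypothesis (in its non-uniform version, for algebras with infinitely many basic operations), this exponent is optimal for every such algebra. Every value of $\delta$ occurs.

## 1 Introduction

**Overview.** A *primitive positive (pp)* formula is built from atoms and equalities by conjunction and existential quantification. We consider two questions about pp-formulas $\phi,\psi$ with the same free variables, interpreted on a finite set $A$.

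- Equivalence: do $\phi$ and $\psi$ define the same relation?
- Containment: is every assignment that satisfies $\phi$ also one that satisfies $\psi$?

Bova, Chen, and Valeriote [9] studied these questions when the atoms come from a fixed *finite* set of relations. They proved $\Pi_2^p$-hardness when the variety generated by the polymorphism algebra admits the unary type, and coNP-hardness when it is not congruence modular. They deduced a P/coNP-complete/$\Pi_2^p$-complete trichotomy from two conjectures. Both are now theorems: Bulatov [10] and Zhuk [19] proved the dichotomy for the constraint satisfaction problem (CSP), and Barto [1] proved that finitely related algebras in congruence modular varieties have few subpowers. The trichotomy therefore holds for all finite languages.

The CSP dichotomy is also valid for infinite languages, where the relations that an instance uses are listed in the input [10,20]. The argument for the comparison problems does not extend in this way. An infinite language can have congruence modular polymorphisms without having few subpowers, and then neither the hardness results of [9] nor the few subpowers algorithm of [8] gives its complexity. We are not aware of an earlier classification in this setting.

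**Our results.** We introduce an invariant $\delta(\mathbb A)$ of a finite algebra, its *depth* (Definition 2), and prove the following. Here $N$ is the size of the instance, $\mathsf{Inv}(\mathbb A)$ is the set of all relations compatible with $\mathbb A$, and ETH is the exponential time hypothesis.

**Theorem 1.** *Let $\mathbb A$ be a finite algebra, and let $\Gamma$ be a finite or infinite set of relations whose polymorphisms are the term operations of $\mathbb A$. The following hold for both equivalence and containment over $\Gamma$.*

1. *If $\mathcal V(\mathbb A)$ admits the unary type, the problem is $\Pi_2^p$-complete.*
2. *If $\mathcal V(\mathbb A)$ omits the unary type and is not congruence modular, the problem is coNP-complete.*
3. *If $\mathcal V(\mathbb A)$ is congruence modular, then $\delta=\delta(\mathbb A)$ is finite and the problem is solvable in time $N^{O(\log^\delta N)}$. It is in P if $\delta=0$ or if the arities in $\Gamma$ are bounded.*
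4. *If in case 3 we have $\delta\ge1$ and $\Gamma=\mathsf{Inv}(\mathbb A)$, then the problem is not solvable in time $N^{o(\log^\delta N)}$. This assumes ETH if $\mathbb A$ has finitely many basic operations, and non-uniform ETH otherwise.*

*Every integer $\delta\ge0$ occurs in case 3, for an algebra with finitely many basic operations.*

Parts 1 and 2 follow quickly from known results. The new content is the algorithm of part 3 (Section 3), the matching lower bound of part 4 (Section 4), and the hierarchy (Section 5). For finite $\Gamma$, the theorem specializes to the known trichotomy. Part 4 cannot hold for all $\Gamma$, since finite sublanguages are tractable.

Under the stated hypotheses, comparison over $\mathsf{Inv}(\mathbb A)$ is in P exactly when $\delta(\mathbb A)=0$ and $\mathcal V(\mathbb A)$ is congruence modular. This boundary lies strictly between few subpowers and congruence modularity, even on a two-element set. In particular, and in contrast with the CSP, **a language can be intractable although all of its finite sublanguages are tractable.**

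**Earlier ideas.** The comparison of forks is taken from the algorithms for Mal'tsev and few subpowers constraints [11,7]. Our passage to tree formulas follows Barto, Kozik, and Willard [6] and relies on their theorem about constant tuples. The pumping of trees adapts an argument of Zhuk [18] and of Barto and Bulín [2], who bound the arities of near unanimity and absorbing operations; see [3] for related threshold constructions. The lower bound groups clauses as in the ETH bounds for cliques [12], and it handles non-idempotent operations by a device similar to the relations $E_n$ of [9].

## 2 Preliminaries

Let $\Gamma$ be a set of finitary relations on a finite set $A$.

**Definition 1.** *An instance of the following problems consists of finitely many relations from $\Gamma$, each given as a list of tuples, and two pp-formulas $\phi,\psi$ over them with the same free variables.*

- $\mathsf{PPEQ}(\Gamma)$: *decide whether $\phi$ and $\psi$ define the same relation.*
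- $\mathsf{PPCON}(\Gamma)$: *decide whether the relation defined by $\phi$ is contained in that defined by $\psi$.*

Membership of the listed relations in $\Gamma$ is promised. An equivalence amounts to two containments, and $\phi$ is contained in $\psi$ exactly when $\phi$ is equivalent to $\phi\wedge\psi$. So we treat only $\mathsf{PPCON}$.

Throughout, $\mathbb A$ is a fixed finite algebra with universe $A$, and $\mathbb I$ is the algebra of its idempotent term operations. A relation is *compatible* if $\mathbb A$ preserves it, and *invariant* if $\mathbb I$ preserves it. Compatible relations and singletons are invariant, and both classes of relations are closed under pp-definitions. A *subuniverse* is an invariant subset of $A$, possibly empty. Implied constants may depend on $\mathbb A$.

Congruence modularity is characterized by Day's idempotent 4-ary terms [13]. For a finite algebra, omitting the unary type is characterized by Siggers' 6-ary term [17], and it follows from congruence modularity. We use three further results.

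**Theorem 2** ([1], with [7] and [16, Theorem 3.5]). *Let $\Gamma_0$ be a finite set of relations on $A$ whose polymorphism algebra generates a congruence modular variety. There is $k\ge2$ such that, for each $1\le m<k$, some $(k+3)$-ary polymorphism $P_m$ of $\Gamma_0$ satisfies*

- $P_m(x,x,y;\,y,\dots,z,\dots,y)=y$ *when $z$ is in any one of the first $m$ places after the semicolon;*
- $P_m(y,x,x;\,y,\dots,z,\dots,y)=y$ *when $z$ is in any one of the last $k-m$ places.*

**Theorem 3.** *Suppose that $\mathcal V(\mathbb A)$ omits the unary type.*

(a) [10,19,20] *Satisfiability of conjunctions of invariant relations, given as lists of tuples, is decidable in polynomial time.*

(b) [5] *$\mathbb I$ has an operation of some arity $p\ge2$ that is unchanged by cyclic shifts of its arguments.*

Since singletons are invariant, (a) also lets us find satisfying assignments.

**Theorem 4** ([6]). *Let $t$ be an idempotent operation on a finite nonempty set $D$, and let $Q\subseteq C\subseteq D^n$ be closed under $t$. Suppose that every coordinate projection of $Q$ is $D$, and that $C$ contains all constant tuples. Suppose also that $t$ yields a tuple of $Q$ whenever it is applied to tuples of $C$ of which at most one is outside $Q$. Then $Q$ contains a constant tuple.*

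Idempotence can be dropped from Theorem 4. Put $u(x)=t(x,\dots,x)$, and choose $j\geq1$ with $u^{2j}=u^j$. Then apply the theorem to the set $D'=u^j(D)$, the operation $u^{2j-1}\circ t$, and the restrictions of $Q$ and $C$ to $D'$.

*Proof (Theorem 1, parts 1 and 2).* There are finitely many operations on $A$ of arity at most 6. Hence some finite $\Gamma_0\subseteq\Gamma$ has the same polymorphisms of these arities as $\Gamma$, and so falls under the same case. Hardness follows from the two hardness theorems of [9] applied to $\Gamma_0$. Membership in $\Pi_2^p$ is immediate. In case 2, Theorem 3(a) lets us verify a counterexample to containment in polynomial time. □

We use ETH in the following form [14]: for some $\varepsilon>0$, 3-SAT on formulas with $n$ clauses is not solvable in time $O(2^{\varepsilon n})$. *Non-uniform ETH* asserts the same for circuit size.

We now define depth. For $T\subseteq A\times A^k$ and $B_1,\dots,B_k\subseteq A$, put
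$$T[B_1,\dots,B_k]=\{b\mid (b,b_1,\dots,b_k)\in T\text{ for some }b_1\in B_1,\dots,b_k\in B_k\}.$$
For $Q\subseteq A\times A^\kappa$ and $a\in A^\kappa$, put $Q[a]=\{b\mid(b,a)\in Q\}$.

**Definition 2.** *A* pair *$(B,B')$ consists of subuniverses $B\subsetneq B'$. It is* nested *if $B=Q[a]$ and $B'=Q[a']$ for some invariant relation $Q$ and tuples $a,a'$.*

*Write $(B,B')\to_k(G,G')$ if there is an invariant $T\subseteq A\times A^k$, called a* witness, *such that*
$$T[B,\dots,B]=G\quad\text{and}\quad T[B,\dots,B',\dots,B]\supseteq G'\ \text{ for each of the $k$ places of $B'$}.$$
*Write $(B,B')\Rightarrow(G,G')$ if this holds for all $k\geq1$.*

*The* depth *$\delta(\mathbb A)$ is the supremum of the numbers $d$ for which there are nested pairs $(B_0,B_0')\Rightarrow\cdots\Rightarrow(B_d,B_d')$. It is $0$ if there are no such arrows.*

**Lemma 1.**

(a) *The relation $\to_k$ implies $\to_l$ for $1\le l\le k$. Hence there is a constant $K$ such that $\to_K$ implies $\Rightarrow$.*

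(b) *An arrow $\to_k$ followed by an arrow $\to_l$ gives an arrow $\to_{kl}$.*

(c) *If $(B,B')$ is nested and $(B,B')\to_1(G,G')$, then $(G,G')$ is nested.*

*Proof.* For (a), restrict the surplus coordinates to $B$ and project them away. The constant $K$ exists because there are finitely many pairs. For (b), substitute a copy of the first witness into each input of the second. For (c), compose the witness with $Q$ and restrict the output to $G'$. □

**Lemma 2.** *Let $(B_0,B_0')\to_k\cdots\to_k(B_d,B_d')$ have witnesses $T_1,\dots,T_d$. Let $c\in B_d'\setminus B_d$ and $m=k^d$. Let $\theta(y_1,\dots,y_m)$ be the pp-formula on the complete $k$-ary tree of height $d$ that imposes $T_j$ at each node of height $j$, sets the root to $c$, and leaves the leaves free.*

(a) *$\theta$ has no solution in $B_0^m$. For each $i$, it has a solution with $y_i\in B_0'$ and all other entries in $B_0$.*

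(b) *If $Q[a]=B_0$ and $Q[a']=B_0'$, then the relation $\Lambda$ defined by $\exists\bar y\,(\theta(\bar y)\wedge\bigwedge_iQ(y_i,x_i))$ contains every tuple of $\{a,a'\}^m$ except $(a,\dots,a)$, which it omits.*

*Proof.* Part (a) follows by induction on height, and (b) follows from (a) and $B_0\subseteq B_0'$. □

Depth zero has a familiar description. Say that $B$ *absorbs* $B'$ if some operation of $\mathbb I$ takes a value in $B$ whenever all its arguments are in $B'$ and at most one is outside $B$.

**Proposition 1.** *$\delta(\mathbb A)=0$ if and only if $B$ absorbs $B'$ for every nested pair $(B,B')$ with $B\ne\emptyset$.*

*Proof.* No arrow $\to_2$ leaves a pair with $B=\emptyset$, so let $B\neq\emptyset$. By Barto and Kazda [4], $B$ fails to absorb $B'$ exactly when, for every $k$, there is an invariant $E\subseteq(B')^k$ that misses $B^k$ but meets $B\times\dots\times B'\times\dots\times B$ for each place of $B'$.

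Such an $E$ gives the witness $\{c\}\times E$ for $(B,B')\to_k(\emptyset,\{c\})$, and the target is nested by Lemma 1(c). Conversely, a witness for $(B,B')\to_k(G,G')$ gives such an $E$ once its output is fixed to an element of $G'\setminus G$ and its inputs are restricted to $B'$. □

## 3 Congruence Modularity

This section establishes part 3 of Theorem 1. We assume throughout it that $\mathcal V(\mathbb A)$ is congruence modular.

**Theorem 5.** *The depth $\delta=\delta(\mathbb A)$ is finite. The problem $\mathsf{PPCON}(\mathsf{Inv}(\mathbb I))$ is solvable in time $N^{O(\rho^\delta)}$, where $\rho$ is the minimum of $\log N$ and the largest arity in the instance.*

We begin with the algebraic tools (Section 3.1). We then show that counterexamples of a certain form are refuted by a constant number of rounds of local propagation (Section 3.2). Finally, we compress these refutations until they can be enumerated (Section 3.3).

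### 3.1 Algebra

Three tuples $\sigma_1,\sigma_2,\sigma_3$ *frame* a tuple $\mathbf a$ if, at every index $i$, their three entries have the form $(w,w,a_i)$ or $(a_i,w,w)$. The element $w$ may depend on $i$.

**Lemma 3.** *Every finite set $\Gamma_0$ of invariant relations has, for some $k\geq2$, a $(k+3)$-ary polymorphism $\tau$ with the following property. If $\sigma_1,\sigma_2,\sigma_3$ frame $\mathbf a$, and at each index at most one of $t_1,\dots,t_k$ differs from $\mathbf a$, then $\tau(\sigma_1,\sigma_2,\sigma_3;t_1,\dots,t_k)=\mathbf a$.*

*Proof.* The polymorphisms of $\Gamma_0$ include Day terms, so Theorem 2 supplies $k$ and the operations $P_m$. Let $F$ be the free algebra on $x,y,z$ in the variety generated by the polymorphism algebra.

Consider tuples over $F$ indexed by $[k]\times\{1,2\}$, and call the second component of an index its *type*. Let $(\sigma_1,\sigma_2,\sigma_3)$ have entries $(x,x,y)$ at indices of type 1 and $(y,x,x)$ at indices of type 2. Let $t_j$ be $z$ at $(j,1)$ and $(j,2)$, and $y$ elsewhere. Let $H$ be the subalgebra generated by these $k+3$ tuples. It suffices to show that $H$ contains the constant tuple $y$, since a term that produces it satisfies the required identities.

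We show by induction on $|I|$ that, for each set $I$ of indices, some tuple of $H$ equals $y$ on $I$. If $|I|<k$, some $t_j$ does. If $I$ has indices of only one type, then $\sigma_3$ or $\sigma_1$ does. Otherwise choose distinct $i_1,\dots,i_k\in I$, the first $m$ of type 1 and the rest of type 2, with $1\le m<k$. By induction there are $h_j\in H$ equal to $y$ on $I\setminus\{i_j\}$. Then $P_m(\sigma_1,\sigma_2,\sigma_3;h_1,\dots,h_k)$ equals $y$ on $I$. □

The number $k$ depends on $\Gamma_0$ and is unbounded. It will occur only in proofs, never in the algorithm.

**Lemma 4.** *$\delta(\mathbb A)$ is finite.*

*Proof.* Otherwise the arrows $\Rightarrow$ contain a cycle, so $(B,B')\to_2(B,B')$ for some nested pair. Take a witness $T$, data $Q,a,a'$ for nestedness, and $c\in B'\setminus B$. Apply Lemma 3 to $\{T,Q,\{c\}\}$, obtaining $\tau$ and $k$.

Iterating $T$ in Lemma 2 gives a relation $\Lambda$ with at least $k$ arguments that is preserved by $\tau$. The tuples $(a',\dots,a',a)$, $(a',\dots,a')$, and $(a,\dots,a,a')$ lie in $\Lambda$ and frame $(a,\dots,a)$. Apply $\tau$ to them and to $k$ distinct tuples that each contain a single $a'$. The result is $(a,\dots,a)\in\Lambda$, a contradiction. □

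**Lemma 5.** *A nonempty invariant relation $R$, given as a list, can be written in polynomial time as a conjunction of projections of $R$ of arity $O(1+\log|R|)$.*

*Proof.* Every tuple outside $R$ has a shortest prefix that does not extend to a tuple of $R$. There are polynomially many such prefixes, since each consists of a prefix of a tuple of $R$ and one further entry. Shrink each greedily to a minimal partial assignment $\alpha$ that does not extend, and let $I$ be its domain. Then $R$ is the conjunction of its projections to these sets $I$. It remains to bound $|I|$.

By minimality, for each $i\in I$ the projection of $R$ to $I$ contains a tuple that differs from $\alpha$ only at $i$. For some $m\ge|I|/|A|^2$ indices, the old value $a$ and the new value $b$ are the same. Fixing the other indices according to $\alpha$ gives an invariant $R'\subseteq A^m$ with $|R'|\le|R|$. It omits $(a,\dots,a)$ and contains each tuple obtained from it by changing one entry to $b$.

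Let $f$ be the $p$-ary operation of Theorem 3(b). Put $b_0=b$ and $b_{j+1}=f(b_j,a,\dots,a)$. If $p^j\le m$, then $R'$ contains every tuple with $b_j$ in $p^j$ places and $a$ elsewhere. This follows by induction, applying $f$ to $p$ such tuples with disjoint sets of places. In particular $b_j\ne a$. If $m\ge2$, choose $j$ with $m/(2p)<p^j\le m/2$. Then $|R|\ge\binom m{p^j}\ge2^{m/(2p)}$. □

The next lemma is where depth enters the running time. An *evaluation tree* is a finite rooted tree in which every leaf $\ell$ has a subuniverse $G_\ell$ as its value. Every internal node $\nu$, with children $\mu_1,\dots,\mu_j$, carries an invariant relation $T_\nu$ and has value $G_\nu=T_\nu[G_{\mu_1},\dots,G_{\mu_j}]$. A leaf $\ell$ is *sensitive* if, for some nested pair $(G_\ell,B')$, giving $\ell$ the value $B'$ changes the value of the root.

**Lemma 6.** *For fixed $L$, an evaluation tree of height at most $L$, with at most $q\geq1$ children per node, has $O(q^\delta)$ sensitive leaves.*

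*Proof.* Fix a set $B'$ for each sensitive leaf $\ell$. For $\nu$ on the path from $\ell$ to the root, let $G_\nu^\ell\supsetneq G_\nu$ be its value after the change. Consecutive pairs $(G_\nu,G_\nu^\ell)$ along the path are related by $\to_1$, so all of them are nested.

For a nested pair, let $h$ be the greatest length of a $\Rightarrow$-chain of nested pairs ending in it. Thus $h\le\delta$. By Lemma 1(b), $h$ does not decrease along $\to_1$, and it increases along $\Rightarrow$.

We claim that if $\nu$ has height $j$ and $(G_\nu,G')$ is nested, then at most
$$(4^{|A|}K)^j\,q^{h(G_\nu,G')}$$
sensitive leaves $\ell$ at or below $\nu$ have $G^\ell_\nu=G'$. This is clear for $j=0$.

For $j>0$, classify these leaves by the pair $(B,B')=(G_\mu,G_\mu^\ell)$, where $\mu$ is the child of $\nu$ above $\ell$. There are at most $4^{|A|}$ classes. Suppose that a class involves $s$ children. Restricting the other inputs of $T_\nu$ to their values shows that $(B,B')\to_s(G_\nu,G')$. Either $s<K$ and $h(B,B')\le h(G_\nu,G')$, or else $K\le s\le q$ and $h(B,B')<h(G_\nu,G')$. In both cases
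$$s\,q^{h(B,B')}\le Kq^{h(G_\nu,G')},$$
and the claim follows by induction. Summing over $G'$ at the root proves the lemma. □

### 3.2 Propagation

A *system* $\mathcal I$ consists of a finite set $V$ of variables, a subset $X\subseteq V$, and finitely many constraints. Each constraint imposes an invariant relation on a tuple of distinct variables. Let $P$ be the set of solutions, assumed nonempty, and let $Y_v$ be its projection to $v$. The system is *normalized* if all unary and binary projections of $P$ are among its constraints.

For $\mathbf a\in A^X$, put $M_v^0(\mathbf a)=\{a_v\}$ if $v\in X$, and $M_v^0(\mathbf a)=Y_v$ otherwise. Let $M_v^{h+1}(\mathbf a)$ be the set of all $b$ with the following property: every constraint containing $v$ has an allowed tuple whose entry at $v$ is $b$ and whose entry at each of its variables $u$ lies in $M_u^h(\mathbf a)$.

In a normalized system these sets decrease as $h$ grows. If $s\in P$ extends $\mathbf a$, then $s(v)\in M^h_v(\mathbf a)$ for all $h$ and $v$. For fixed $h$, the condition $b\in M_v^h(\mathbf a)$ on $(b,\mathbf a)$ has a pp-definition of polynomial size.

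**Theorem 6.** *Let $L=2\cdot8^{|A|}|A|^3$. Let $\mathcal I$ be normalized, and suppose that the restrictions to $X$ of three solutions $s_1,s_2,s_3$ frame $\mathbf a$. If $\mathbf a$ does not extend to a solution, then $M_v^L(\mathbf a)=\emptyset$ for some $v$.*

Fix the data of the theorem, and note that $a_x\in Y_x$ for all $x\in X$. Let $\tau$ and $k$ be given by Lemma 3 for the relations of $\mathcal I$.

A *covering* is a finite set of variables and constraints, together with a map $\lambda$ from its variables to $V$ that carries each constraint to a constraint of $\mathcal I$ with the same relation. Each variable $y$ ranges over $Y_{\lambda(y)}$. A variable $y$ with $\lambda(y)\in X$ is a *pin*, and an assignment *respects* this pin if it sends $y$ to $a_{\lambda(y)}$. An *$\mathbf a$-solution* is a solution that respects every pin.

Every $s\in P$ gives a solution $s\circ\lambda$ of every covering. A *tree covering* is one whose incidence graph, between variables and constraints, is a tree.

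**Lemma 7.** *Some tree covering has no $\mathbf a$-solution.*

*Proof.* Suppose not. For $W\subseteq V$, a *$W$-forest* is a covering in which each $w\in W$ has at most one preimage, and whose incidence graph becomes a forest when these preimages are deleted. We show by induction on $|W|$ that every $W$-forest has an $\mathbf a$-solution. The case $W=\emptyset$ is our supposition. The case $W=V$ applies to $\mathcal I$ itself and gives a contradiction.

Assume the statement for $W$, and let $v\notin W$. Two $W$-forests can be *glued* at chosen preimages of $v$: take their disjoint union, identify the two chosen variables, and identify the preimages of each $w\in W$. The result is again a $W$-forest.

Among all $W$-forests with a marked preimage of $v$, choose one, $\Omega$, for which the set $D$ of values of the marked variable in $\mathbf a$-solutions is minimal under inclusion. Then $\emptyset\ne D\subseteq Y_v$.

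Let $\mathcal J$ be a $(W\cup\{v\})$-forest. We may assume that $v$ has a preimage and that it occurs in $n\ge1$ constraints. Split this preimage into variables $v_1,\dots,v_n$, one for each occurrence, and glue a copy of $\Omega$ to each $v_i$. This gives a $W$-forest $\mathcal J'$.

Let $Q$ be the projection to $(v_1,\dots,v_n)$ of the $\mathbf a$-solutions of $\mathcal J'$. Each coordinate projection of $Q$ is contained in $D$, and equals $D$ by minimality. Let $C$ be the projection of all solutions of $\mathcal J'$, intersected with $D^n$. It contains every constant tuple over $D$, because $D\subseteq Y_v$.

In any covering, the map $\tau(s_1\circ\lambda,s_2\circ\lambda,s_3\circ\lambda;\,\cdot\,,\dots,\cdot\,)$ sends $k$ solutions to a solution. By Lemma 3, the result is an $\mathbf a$-solution if at most one of the $k$ arguments is not. Hence
$$t=\tau(s_1(v),s_2(v),s_3(v);\,\cdot\,,\dots,\cdot\,)$$
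preserves $D$, $Q$, and $C$, and satisfies the last hypothesis of Theorem 4. That theorem, without idempotence, gives a constant tuple in $Q$, and hence an $\mathbf a$-solution of $\mathcal J$. □

*Proof (Theorem 6).* Take a tree covering $\mathcal T$ with no $\mathbf a$-solution, and root it at a variable. Choose a minimal set $\Pi$ of pins that no solution respects simultaneously. From now on, only pins in $\Pi$ are considered.

For a variable $y$, let $\mathcal T_y$ be the subtree rooted at $y$, and let $\Pi_y$ be the set of its pins. Let $G_y$ be the set of values of $y$ in solutions of $\mathcal T_y$ that respect $\Pi_y$. Let $H_y$ be the set of values of $y$ in solutions of the rest of the tree, including $y$, that respect $\Pi\setminus\Pi_y$. Then $G_y\cap H_y=\emptyset$. Give $y$ the *color*
$$\bigl(G_y,\ H_y,\ Y_{\lambda(y)},\ s_1(\lambda(y)),\ s_2(\lambda(y)),\ s_3(\lambda(y))\bigr).$$
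There are at most $L/2$ colors.

*Claim 1.* If $y'$ lies below $y$ and has the same color, then $\Pi_{y'}=\Pi_y$.

*Proof (of Claim).* Write $G$ and $H$ for the two common sets, and suppose that $\pi\in\Pi_y\setminus\Pi_{y'}$. Let $\mathcal S$ be $\mathcal T_y$ with everything strictly below $y'$ removed, and with pins $\Pi_y\setminus\Pi_{y'}$.

Consider the solutions of $\mathcal S$ that respect its pins as a binary relation from values of $y'$ to values of $y$. The image of $G$ under this relation is $G$, and the preimage of $H$ is $H$. By minimality of $\Pi$, some solution of $\mathcal S$ that respects all pins except $\pi$ leads from $G$ to $H$.

Replace $\mathcal S$ in $\mathcal T$ by $k$ copies of $\mathcal S$ joined end to end. No solution of the enlarged tree respects all its pins, since the values at the joints would stay in $G$ and end in $H$. For each $j$, some solution $t_j$ respects all pins except the $j$th copy of $\pi$: it stays in $G$ up to that copy, and in $H$ after it.

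Since $y$ and $y'$ have the same color, $s_1,s_2,s_3$ induce solutions of the enlarged tree. Applying $\tau$ to these and to $t_1,\dots,t_k$ gives a solution that respects all pins. This is a contradiction. □

Let $d(y)$ be the largest number of distinct nonempty sets $\Pi_{y'}$ on a downward path from $y$. By Claim 1, $d(y)\le L/2$. In the next claim we omit the argument $\mathbf a$.

*Claim 2.* $M^{2d(y)}_{\lambda(y)}\subseteq G_y$.

*Proof (of Claim).* Use induction on $d=d(y)$. If $d=0$, then $G_y=Y_{\lambda(y)}$ and we are done.

Otherwise, let $y'$ be the lowest variable of $\mathcal T_y$ with $\Pi_{y'}=\Pi_y$. Every variable $y''$ two steps below $y'$ has $d(y'')<d$, and so $M^{2d-2}_{\lambda(y'')}\subseteq G_{y''}$. It follows that $M^{2d-1}_{\lambda(y')}\subseteq G_{y'}$.

Now let $b\in M^{2d}_{\lambda(y)}$. By normalization, some $s\in P$ has $s(\lambda(y))=b$ and $s(\lambda(y'))\in M^{2d-1}_{\lambda(y')}$. All pins of $\mathcal T_y$ lie in $\mathcal T_{y'}$. So we may use $s\circ\lambda$ outside $\mathcal T_{y'}$, and a solution that respects the pins inside it. Hence $b\in G_y$. □

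At the root, $G_y$ is empty, and the theorem follows. □

### 3.3 Algorithm

Let $\mathcal I$ be a normalized system whose constraints have arity at most $r$. A *bundle* consists of a number $h<L$, a constraint, and a set $B_u\subseteq A$ for each variable $u$ of that constraint. A tuple $\mathbf a'\in A^X$ *satisfies* the bundle if $B_u\subseteq M_u^h(\mathbf a')$ for all these $u$. This condition has a pp-definition of polynomial size over invariant relations.

**Lemma 8.** *If $M^L_{v_0}(\mathbf a)=\emptyset$ for some $v_0$, then $\mathbf a$ satisfies a set of $O(r^\delta)$ bundles such that no tuple satisfying all of them extends to a solution of $\mathcal I$.*

*Proof.* We build an evaluation tree whose nodes have labels $(h,v)$. For a node $\nu$ with label $(h,v)$, write $M_\nu=M_v^h$, and put
$$B_\nu=M_\nu(\mathbf a),\qquad B_\nu^*=\bigcup\{M_\nu(\mathbf a')\mid \mathbf a'\in A^X,\ B_\nu\subseteq M_\nu(\mathbf a')\}.$$
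Both sets are pp-definable from invariant relations, and so are subuniverses. If $h=0$, they are equal.

To *expand* a node $\nu$ with $h\ge1$, choose between one and $|A|$ constraints containing $v$ that together exclude every element of $A\setminus B_\nu$ in the definition of $M_v^h(\mathbf a)$. Give $\nu$ a child labelled $(h-1,u)$ for each chosen constraint and each variable $u$ of it. Let $T_\nu$ say that the chosen constraints hold on the children and that the output equals each of their entries at $v$. If the children are $\mu_1,\dots,\mu_j$, then $j\le|A|r$, and
$$M_\nu(\mathbf a')\subseteq T_\nu[M_{\mu_1}(\mathbf a'),\dots,M_{\mu_j}(\mathbf a')]\quad\text{for all }\mathbf a',\tag{1}$$
with equality for $\mathbf a'=\mathbf a$.

Start with a single *active* leaf labelled $(L,v_0)$, with value $\emptyset$. In each of $L$ stages, do the following.

1. Expand all active leaves, and give each new leaf $\mu$ the value $B_\mu$. This does not change the value of the root.
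2. As long as the root keeps the value $\emptyset$, change the values of new leaves from $B_\mu$ to $B^*_\mu$, one at a time.
3. When no further change is possible, declare the remaining new leaves active.

Let $\mu$ be active after a stage. Giving it the value $B^*_\mu$ would make the root nonempty. The value of the root commutes with unions in the value of a single leaf. So the same effect is produced by some set $M_\mu(\mathbf a')\supsetneq B_\mu$. The pair $(M_\mu(\mathbf a),M_\mu(\mathbf a'))$ is nested, so $\mu$ is sensitive. By Lemma 6, each stage leaves $O(r^\delta)$ active leaves. None remain after stage $L$.

For each expanded node $(h,v)$ and each of its chosen constraints, take the bundle with number $h-1$ and sets $M_u^{h-1}(\mathbf a)$. There are $O(r^\delta)$ of these bundles, and $\mathbf a$ satisfies them. If $\mathbf a'$ satisfies them, then $M_\mu(\mathbf a')\subseteq B^*_\mu$ at every leaf. By (1), $M^L_{v_0}(\mathbf a')$ is contained in the value of the root, which is empty. So $\mathbf a'$ does not extend to a solution. □

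*Proof (Theorem 5).* The depth is finite by Lemma 4. By Lemma 5, we may assume that all constraints have arity at most $r$, where $2\le r=O(\rho)$.

Let the free variables be $x_1,\dots,x_n$. Let $S_i$ and $R_i$ be the projections to $x_1,\dots,x_i$ of the relations defined by $\phi$ and by $\phi\wedge\psi$. Then $R_i\subseteq S_i$, and we must decide whether $R_n=S_n$. All satisfiability tests below use Theorem 3(a).

If $\phi\wedge\psi$ is unsatisfiable, accept exactly when $\phi$ is unsatisfiable. Otherwise $R_0=S_0$. For $i=1,\dots,n$ in turn, assuming $R_{i-1}=S_{i-1}$, we decide whether $R_i=S_i$. Let $\mathcal I$ be the system of atoms of $\phi\wedge\psi$, with bound variables renamed apart and with $X=\{x_1,\dots,x_i\}$. Normalize it, which takes polynomial time.

*Step 1.* A *fork* of an $i$-ary relation is an element $(a,b)\in A^2$ such that the relation contains $(\mathbf w,a)$ and $(\mathbf w,b)$ for some $\mathbf w$. Compute the forks of $R_i$ and of $S_i$. If they differ, reject.

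*Step 2.* For every set of bundles of the size allowed by Lemma 8, look for one tuple $\mathbf a'\in S_i$ that satisfies it. If a tuple is found and it is not in $R_i$, reject.

Accept if no rejection occurs for any $i$.

Rejection is clearly correct. Conversely, suppose that the forks agree and that $\mathbf a=(\mathbf z,a)\in S_i\setminus R_i$. Since $R_{i-1}=S_{i-1}$, some $(\mathbf z,b)$ is in $R_i$. Thus $(a,b)$ is a fork of $S_i$, and therefore of $R_i$, say through $(\mathbf w,a)$ and $(\mathbf w,b)$. The tuples $(\mathbf w,a),(\mathbf w,b),(\mathbf z,b)$ of $R_i$ frame $\mathbf a$.

Theorem 6 and Lemma 8 now give a set of bundles that is satisfied by $\mathbf a\in S_i$ and by no tuple of $R_i$. So Step 2 rejects.

Since $r=O(\log N)$, the number of bundles is $N^{O(1)}2^{|A|r}=N^{O(1)}$. Step 2 therefore examines $N^{O(r^\delta)}$ sets, each in polynomial time. □

## 4 Positive Depth

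This section establishes part 4 of Theorem 1. Congruence modularity plays no role in it.

**Theorem 7.** *Let $\delta(\mathbb A)\ge d\ge1$, and assume non-uniform ETH. Then $\mathsf{PPCON}(\mathsf{Inv}(\mathbb A))$ is not solvable in time $N^{o(\log^dN)}$. If $\mathbb A$ has finitely many basic operations, ETH suffices.*

We first turn a chain of arrows into a formula over compatible relations that has an extremal property (Section 4.1). We then reduce from 3-SAT (Section 4.2).

### 4.1 Algebra

Fix nested pairs $(B_0,B_0')\Rightarrow\cdots\Rightarrow(B_d,B_d')$. Fix an invariant $Q\subseteq A\times A^\kappa$ and tuples $a,a'$ with $Q[a]=B_0$ and $Q[a']=B_0'$.

Regard elements of $A^A$ both as tuples and as maps, and let $\iota$ be the identity. For an invariant relation $R$, let $\widehat R$ be the compatible relation generated by $\{\iota\}\times R$. A term operation that sends $(\iota,\dots,\iota)$ to $\iota$ is idempotent. Hence
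$$(\iota,\mathbf r)\in\widehat R\iff\mathbf r\in R.\tag{2}$$

Let $\Theta(z,y_1,\dots,y_m)$ be a pp-formula, where $z$ is a tuple of variables indexed by $A$, and let $e\in A^A$. A set $\Pi\subseteq[m]\times A^\kappa$ is *$e$-critical* if it is minimal under inclusion such that
$$\Theta(e,\bar y)\wedge\bigwedge_{(i,\xi)\in\Pi}\widehat Q(e,y_i,\xi)$$
is unsatisfiable.

**Lemma 9.** *For each $k\ge2$, with $m=k^d$, there is a pp-formula $\Theta(z,y_1,\dots,y_m)$ with $O(m)$ variables and atoms, over compatible relations of arity $O(k)$. There are also $e\in A^A$, $o\in A^\kappa$, and an $e$-critical set $\{(i_1,\xi_1),\dots,(i_M,\xi_M)\}$ with $m\le M=O(m)$, such that:*

(i) *$\Theta(e,\bar y)$ implies $\widehat Q(e,y_i,o)$ for every $i$;*

(ii) *for every $e'\in A^A$, every $e'$-critical set has at most $M$ elements.*

*If $\mathbb A$ has finitely many basic operations, these objects can be computed in time $2^{O(k^{d+1})}$.*

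*Proof.* Take $\theta$ from Lemma 2. Replace each of its atoms $R(\cdots)$, including the one that fixes the root, by $\widehat R(z,\cdots)$. Conjoin the atoms $\widehat Q(z,y_i,z\circ a')$ for $i\in[m]$, where $z\circ a'$ is the tuple of variables $(z_{a'_1},\dots,z_{a'_\kappa})$. Call the result $\Theta$.

By (2) and Lemma 2(a), the set $[m]\times\{a\}$ is $\iota$-critical. Choose $e$ and an $e$-critical set whose size $M$ is as large as possible, and put $o=e\circ a'$. Then (i) and (ii) hold, and $m\le M\le m|A|^\kappa$.

For the last assertion, note that a witness for $(B,B')\to_k(G,G')$ contains $|G|+k|G'|$ tuples that certify the required elements of $G$ and $G'$. The invariant relation generated by these tuples is again a witness. There are $2^{O(k^2)}$ lists of this length. For each list, prefix its tuples with $\iota$ and generate a compatible relation, in time $2^{O(k)}$. Then test whether its section at $\iota$ is a witness. This finds the relations of $\Theta$. Exhaustive search finds $e$ and the critical set in time $2^{O(m)}$. □

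### 4.2 Reduction

*Proof (Theorem 7).* Fix a large constant $C$. Given a 3-CNF formula with $n$ clauses, let $k\ge2$ be least with $Ck^{d+1}\ge n$, and take the objects of Lemma 9.

Divide the clauses into $M$ groups of at most $Ck$ clauses each. Let $S_j$ be the set of consistent choices of one literal from each clause of group $j$. We regard the sets $S_j$ as disjoint and call their elements *candidates*. Write $j(v)=j$ for $v\in S_j$. Two candidates *conflict* if they contain complementary literals. The 3-CNF formula is satisfiable exactly when there is a conflict-free choice of one candidate from each $S_j$.

The free variables of our instance are a tuple $w$ indexed by $A$, and a $\kappa$-tuple $x_v$ for each candidate $v$. For a set $J$ of candidates, put
$$\psi_J=\exists\bar y\Bigl(\Theta(w\circ e,\bar y)\wedge\bigwedge_{v\in J}\widehat Q(w\circ e,\,y_{i_{j(v)}},\,x_v)\Bigr).$$
Here $w\circ e$ is the tuple of variables $(w_{e(b)})_{b\in A}$. Let $\psi$ be $\psi_J$ for the set $J$ of all candidates.

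An assignment is *standard* if $w=\iota$ and each of its $x_v$ is either $\xi_{j(v)}$ or $o$. We say that $v$ is *on* in the first case and *off* in the second. These values are distinct, by (i) and criticality. The same two facts give:

$(*)$ A standard assignment violates $\psi_J$ if and only if, for every $j$, some candidate in $S_j\cap J$ is on.

The formula $\phi$ has one atom for each set $U$ of at most $|A|^{2\kappa}+2$ candidates. The atom constrains $(w,(x_v)_{v\in U})$ to the compatible relation generated by those standard assignments to these variables in which no two conflicting candidates are both on. Only finitely many relations arise in this way, independently of the input.

*Claim.* The 3-CNF formula is satisfiable if and only if $\phi$ is not contained in $\psi$.

*Proof (of Claim).* Given a conflict-free choice, switch on exactly the chosen candidates. This standard assignment satisfies $\phi$, and it violates $\psi$ by $(*)$.

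Conversely, fix an assignment that satisfies $\phi$ and violates $\psi$, and write $w$ and $x_v$ for its values. Choose a minimal $J$ for which it violates $\psi_J$. The elements $(i_{j(v)},x_v)$, for $v\in J$, are distinct and form a $(w\circ e)$-critical set. By (ii), $|J|\le M$.

Let $J_0\subseteq J$ be either empty or a pair of conflicting candidates. Form $U$ from $J_0$ by adding one representative $v\in J\setminus J_0$ for each value of $(\xi_{j(v)},x_v)$ that occurs on $J\setminus J_0$. The atom of $\phi$ for $U$ expresses our assignment on $U$ as a term operation applied to standard assignments. If $J_0$ is a pair, none of these has both members of $J_0$ on.

Extend each of these standard assignments to $J$ by copying the values of the representatives. The same term operation now yields our assignment on $w$ and on all of $J$. Since $\psi_J$ defines a compatible relation, one of the extended standard assignments violates $\psi_J$.

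Take $J_0=\emptyset$. By $(*)$, $J$ meets every $S_j$. Since $|J|\le M$, it meets each exactly once. Consequently, a standard assignment that violates $\psi_J$ has all of $J$ on. If $J$ contained a conflicting pair, taking that pair as $J_0$ would give a contradiction. So $J$ is a conflict-free choice. □

There are at most $M3^{Ck}$ candidates, and each relation has $2^{O(k)}$ tuples. Given the objects of Lemma 9, the instance is therefore built in time $2^{O(Ck)}$, which also bounds its size $N$. For fixed $C$, an algorithm running in time $N^{o(\log^dN)}$ decides it in time $2^{o(k^{d+1})}=2^{o(n)}$.

The objects of Lemma 9 depend only on $k$. Supplying them as advice contradicts non-uniform ETH. If $\mathbb A$ has finitely many basic operations, we compute them in time $2^{O(k^{d+1})}=2^{O(n/C)}$, where the implied constant does not depend on $C$. For sufficiently large $C$, this contradicts ETH. □

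## 5 All Depths Occur

It remains to prove the last assertion of Theorem 1.

**Proposition 2.** *The algebra $(\{0,1\};\,x\vee(\neg y\wedge z))$ has depth $0$. It generates a congruence modular variety and does not have few subpowers.*

*Proof.* This is an implication algebra, and it is well known to generate a congruence distributive variety. It preserves every conjunction of positive clauses, so it has doubly exponentially many subpowers.

Let $t$ be its operation. If $Q$ contains $(0,a)$, $(0,a')$, and $(1,a')$, then it contains $(t(0,0,1),t(a,a',a'))=(1,a)$. So $(\{0\},\{0,1\})$ is not nested. The set $\{1\}$ absorbs $\{0,1\}$ through $t(x,x,z)=x\vee z$. Now apply Proposition 1. □

For $d\ge1$, let $\mathbb E_d$ have universe $E=\{0,1\}^d$ and ternary operations $J_1,\dots,J_d$. On coordinate $s$, the operation $J_l(x,y,z)$ acts as
$$x\vee z\ \ \text{if } s<l,\qquad x\vee(y\wedge z)\ \ \text{if }s=l,\qquad x\ \ \text{if }s>l.$$

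**Theorem 8.** *$\mathbb E_d$ generates a congruence modular variety, and $\delta(\mathbb E_d)=d$.*

*Proof.* The terms $J_1(x,y,z),\dots,J_d(x,y,z),J_d(z,y,x),\dots,J_1(z,y,x)$ are directed Jónsson terms. So the variety is congruence distributive [15], and hence modular.

*Lower bound.* Put $B_s=\{\alpha\in E\mid\alpha_s=0\}$. The relation $\alpha_1\le\beta_1$ is invariant and shows that $(B_1,E)$ is nested. For $s<d$, the invariant relations
$$\alpha^0_{s+1}\le\alpha^1_s\vee\dots\vee\alpha^k_s$$
witness $(B_s,E)\Rightarrow(B_{s+1},E)$. The invariant relations $\alpha^1_d\vee\dots\vee\alpha^k_d=1$, with unconstrained output, witness $(B_d,E)\Rightarrow(\emptyset,E)$. Thus $\delta(\mathbb E_d)\ge d$.

*Upper bound.* Let $R$ be invariant of arity at most $r$, where $r\geq2$, and put $q=rd$. View $R$ as a Boolean relation on at most $q$ variables, each of which has a *sort* $s\in[d]$. It is the conjunction of the minimal clauses that it satisfies. For each literal of such a clause, $R$ has a tuple that satisfies that literal and no other literal of the clause.

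The clause has at most one negative literal. Otherwise the join of two of these tuples would falsify it, and $R$ is closed under $J_d(x,z,z)=x\vee z$.

Suppose that it has a negative literal of sort $l$, with tuple $x$, and a positive literal of sort $s$, with tuple $z$. If $s>l$, then $J_l(x,z,z)$ falsifies the clause. If $s=l$ and there is another positive literal, with tuple $y$, then $J_l(x,y,z)$ falsifies it. So every clause with a negative literal of sort $l$ either has a single positive literal, of sort $l$, or has all its positive literals of sorts below $l$.

Let $f$ be the operation on $E$ of arity $2q^d$ that outputs $1$ on coordinate $s$ exactly when at least $2q^{s-1}$ arguments have a $1$ there. This is a near unanimity operation. Each clause above has at most $q$ literals, so $f$ preserves it by the pigeonhole principle. Hence $f$ preserves every invariant relation of arity at most $r$.

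Suppose there were a chain of $d+1$ arrows $\Rightarrow$ between nested pairs. For large $k$, Lemma 2(b) would define, from relations of arity at most $r=k+1$, a relation $\Lambda$ with $k^{d+1}\ge2(rd)^d$ arguments. Applying $f$ to distinct tuples of $\Lambda$ that each contain a single $a'$ would give $(a,\dots,a)\in\Lambda$. This is a contradiction. □

Theorems 5, 7, and 8, together with Proposition 2, complete the proof of Theorem 1. In particular, for the two-element algebra $\mathbb E_1=(\{0,1\};\,x\vee(y\wedge z))$, comparison takes time $N^{\Theta(\log N)}$ under ETH, although every finite sublanguage is in P. We leave open whether uniform ETH suffices in Theorem 7 for algebras with infinitely many basic operations.
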